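\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{qst}[thm]{Question}

\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\ann}{Ann}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\syz}{Syz}

\title[Short Proofs of McCullough's Counterexamples]{Short Proofs of
McCullough's Counterexamples to Herzog's Conjecture and the Exterior
Stillman Question}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a field of characteristic $0$. McCullough used the
Bernstein-Gel'fand-Gel'fand correspondence to disprove Herzog's Conjecture on
linear strands, and to show that a nondegenerate quadric in $2n$ exterior
variables defines a quotient of regularity $n$. We prove both theorems
directly. The first follows from one long exact sequence for an explicit
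module, and the second from a count of degrees. A separate argument gives the
regularity over every field.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field. Stillman \cite[Problem 3.14]{PS} asked for a bound on the
projective dimension of a homogeneous polynomial ideal that depends only on the
degrees of its generators and how many there are. Such a bound exists by work of
Ananyan-Hochster \cite{AH}. Over an exterior algebra $E$, where resolutions are
usually infinite, one studies the regularity
\[\reg_E(P)=\sup\{j-i \mid \tor_i^E(P,K)_j\neq 0\}\]
of a finitely generated graded module $P$.

\begin{qst}[Peeva; see \cite{McC}]\label{peeva}
For homogeneous ideals $I$ in exterior algebras, do the number and the degrees
of the generators of $I$ determine an upper bound for $\reg_E(E/I)$?
\end{qst}

Now let $S$ be a standard graded polynomial ring over $K$, and let $N$ be a
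finitely generated graded $S$-module whose lowest nonzero degree is $t$. Write
$\beta_{i,j}(N)=\dim_K\tor_i^S(N,K)_j$ and
$\beta_i^{\mathrm{lin}}(N)=\beta_{i,t+i}(N)$. The largest $i$ with
$\beta_i^{\mathrm{lin}}(N)\ne0$ is called the length of the linear strand.

\begin{conj}[Herzog \cite{Herzog}]\label{her}
Every graded $k$th syzygy module $N$ whose linear strand has length $p$
satisfies $\beta_i^{\mathrm{lin}}(N)\ge\binom{p+k}{i+k}$ for $0\le i\le p$.
\end{conj}

\noindent The bound holds for $k=0$ \cite{Herzog}, and for $k=1$ and in the
multigraded case \cite{Romer}. McCullough \cite[Theorems 3.2 and 4.1]{McC}
showed that it fails in general and that Question~\ref{peeva} has a negative
answer. The existing arguments run as follows.
\begin{enumerate}
\item McCullough, adapting Iyengar-Walker \cite{IW}, forms a mapping cone
through the Bernstein-Gel'fand-Gel'fand (BGG) correspondence, cancels its
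nonminimal part and truncates. He gets the upper bound on regularity by carrying
the result back to $E$ with the Dictionary Theorem.
\item Iyengar-Walker \cite[Section 4]{IW} obtain the same total Betti numbers
over a regular local ring from the cone of a class in $\mathrm{Ext}^2(K,K)$.
They observe that their module is an extension of the maximal ideal by $K$.
\item Conca-Herbig-Iyengar \cite[Section 5]{CHI} treat a cyclic module that also
gives counterexamples. They combine two long exact sequences and identify a
connecting map by computing the class of a Yoneda $2$-extension.
\end{enumerate}
All three rely on the Lefschetz property of exterior algebras, which is quoted
in \cite{McC} from \cite[Theorem 5.2]{MS}. It is proved by a symmetric function
identity in \cite[Appendix A]{CHI} and by $\mathfrak{sl}_2$-theory in
\cite[Section 2]{IW}.

We take the shape of our module from (2) and the use of a connecting map from
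(3). The simplification comes from writing down the action of the variables on
the module. The connecting map can then be read off in one line, with no BGG
correspondence, mapping cone or Yoneda product (Section~\ref{herzog}). The
regularity theorem turns out not to need this module at all
(Section~\ref{stillman}). We prove the Lefschetz property too, by the contraction
argument in Bryant-Griffiths-Grossman \cite[Proposition 1.1]{BrGG}, which we
recall seeing attributed to Calabi. Beyond basic properties of $\tor$, we
therefore assume only the standard resolutions of $K$ over $S$ and over $E$.

Both proofs are complete at the end of Section~\ref{stillman}.
Section~\ref{charp} is a supplement that establishes the regularity formula in
positive characteristic, where it is stated without proof in
\cite[Remark 4.2]{McC}.

\section{The Koszul Complex}\label{koszul}

Fix $n\ge1$. Let $S=K[x_1,\ldots,x_{2n}]$ and $\m=(x_1,\ldots,x_{2n})$, let $E$
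be the exterior algebra on $e_1,\ldots,e_{2n}$, and give all variables degree
$1$. Throughout,
\[f=e_1e_2+e_3e_4+\cdots+e_{2n-1}e_{2n}.\]
Binomial coefficients $\binom{2n}{r}=\dim_KE_r$ are zero unless $0\le r\le 2n$.

For a graded $S$-module $P$, consider the complex $P\otimes_KE$ with
\[d(p\otimes a)=\sum_jx_jp\otimes e_ja,\]
where $P_t\otimes E_{2n-i}$ has homological degree $i$ and internal degree
$t+i$. For $P=S$ this is the Koszul resolution of $K$
\cite[Chapter 17]{Eisenbud}, so in general its $i$th homology is
$\tor_i^S(P,K)$. We need two cases.
\begin{enumerate}
\item[(a)] $\tor_i^S(K(-1),K)=E_{2n-i}$, concentrated in degree $i+1$.
\item[(b)] For $i\ge0$ we have $\tor_i^S(\m(1),K)\cong E_{2n-i-1}$, concentrated
in degree $i$. An element $a\in E_{2n-i-1}$ corresponds to the class of
$\sum_kx_k\otimes e_ka$.
\end{enumerate}
In (a) the differential is zero. The isomorphism in (b) is, up to the shift, the
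connecting map $\tor_{i+1}^S(K,K)\to\tor_i^S(\m,K)$ of $0\to\m\to S\to K\to0$,
which sends $a$ to the class of $d(1\otimes a)$.

\section{The Counterexamples to Herzog's Conjecture}\label{herzog}

We begin with the Lefschetz property.

\begin{lem}\label{lef}
In characteristic $0$, the map $f\colon E_r\to E_{r+2}$ is injective when
$r\le n-1$ and surjective when $r\ge n-1$.
\end{lem}

\begin{proof}[Proof (after \cite{BrGG})]
Let $\partial_j$ be the contraction that deletes $e_j$ from a monomial, with the
usual sign, and kills monomials not containing $e_j$. If $f^ka=0$, then the
Leibniz rule gives
\[0=\partial_j(f^{k+1}a)=(k+1)(\partial_jf)f^ka+f^{k+1}\partial_ja
   =f^{k+1}\partial_ja.\]
Suppose $0\ne a\in E_r$ and $fa=0$. Contracting the $r$ variables of one term of
$a$ turns $a$ into a nonzero scalar, so $f^{r+1}=0$. Since
$f^n=n!\,e_1\cdots e_{2n}\neq0$, we get $r\ge n$. This proves injectivity.
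Surjectivity follows because, under the perfect pairings given by multiplication
into $E_{2n}\cong K$, the transpose of $f\colon E_r\to E_{r+2}$ is
$f\colon E_{2n-r-2}\to E_{2n-r}$.
\end{proof}

The next result is \cite[Theorem 3.2]{McC}. The second range is misprinted there
as $n+1\le i\le2n$; the Betti table and the formula for $N$ in that paper both
include $i=n$.

\begin{thm}\label{main}
Suppose $K$ has characteristic $0$. Some finitely generated graded $S$-module
$M$, generated in degree $0$ and of regularity $1$, has
\[
\beta_{i,j}(M)=\begin{cases}
\binom{2n}{i+1}-\binom{2n}{i-1}&\text{if $j=i$ and $0\le i\le n$,}\\[2pt]
\binom{2n}{i}-\binom{2n}{i+2}&\text{if $j=i+1$ and $n\le i\le 2n$,}\\[2pt]
0&\text{otherwise.}
\end{cases}
\]
The module $N=\syz_n(M)$ has a linear resolution of length $n$ with
$\beta_i^{\mathrm{lin}}(N)=\binom{2n}{n+i}-\binom{2n}{n+i+2}$, so
Conjecture~\ref{her} fails for $N$ whenever $0\le i\le n-2$.
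\end{thm}

\begin{proof}
Let $M$ be the graded vector space $\m(1)\oplus Kz$, where $\deg z=1$. For
$g\in\m$ and $c\in K$, define
\[
x_j*(g+cz)=\begin{cases}
x_jg+(\text{coefficient of $x_{j+1}$ in $g$})\,z&\text{if $j$ is odd,}\\
x_jg&\text{if $j$ is even.}
\end{cases}
\]
As $x_jg$ has no linear term, $x_k*(x_j*(g+cz))=x_kx_jg$. Hence these operators
commute, and they make $M$ a finitely generated graded $S$-module with an exact
sequence
\[0\to K(-1)\xrightarrow{\,1\mapsto z\,}M\to\m(1)\to0.\]
To find the connecting map on $\tor$, we regard the cycle
$\sum_kx_k\otimes e_ka$ of (b) as an element of $M\otimes E$ and apply $d$:
\[
\sum_{j,k}(x_j*x_k)\otimes e_je_ka
=\sum_{j,k}x_jx_k\otimes e_je_ka+z\otimes fa=z\otimes fa.
\]
So the connecting map is multiplication by $f$. By (a) and (b),
$\tor_i^S(M,K)$ lives in degrees $i$ and $i+1$, and for each $i\ge0$ the degree
$i$ part of the long exact sequence is
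\[
0\to\tor_i^S(M,K)_i\to E_{2n-i-1}\xrightarrow{\ f\ }E_{2n-i+1}
\to\tor_{i-1}^S(M,K)_i\to0.
\]
The middle terms have dimensions $\binom{2n}{i+1}$ and $\binom{2n}{i-1}$. By
Lemma~\ref{lef}, the map between them is surjective for $i\le n$ and injective
for $i\ge n$. This gives the stated Betti numbers. In particular, $M$ is
generated in degree $0$ and has regularity $1$.

Finally, $\beta_{i,j}(N)=\beta_{n+i,j}(M)$ and $\beta_{n,n}(M)=0$, so $N$ has the
asserted linear resolution. Conjecture~\ref{her} with $k=p=n$ predicts
$\beta_i^{\mathrm{lin}}(N)\ge\binom{2n}{n+i}$, whereas $\binom{2n}{n+i+2}>0$ for
$0\le i\le n-2$.
\end{proof}

\section{Peeva's Question for Exterior Algebras}\label{stillman}

The Cartan complex \cite[Section 2]{AHH} is a free resolution of $K$ over $E$
whose $i$th term is a direct sum of copies of $E(-i)$. Together with
Lemma~\ref{lef}, this gives \cite[Theorem 4.1]{McC} and so answers
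Question~\ref{peeva}.

\begin{thm}\label{extmain}
If $K$ has characteristic $0$, then $\reg_E(E/(f))=n$.
\end{thm}

\begin{proof}
By Lemma~\ref{lef}, $E/(f)$ vanishes in degrees above $n$. Tensoring it with the
Cartan complex shows that $\tor_i^E(E/(f),K)$ vanishes in degrees above $n+i$.
Thus $\reg_E(E/(f))\le n$.

The second syzygy module of $E/(f)$ is $\ann_E(f)(-2)$. It is nonzero, since
$fE_{2n}=0$, and by Lemma~\ref{lef} it vanishes in degrees below $n+2$. Thus
$\tor_2^E(E/(f),K)_j\ne0$ for some $j\ge n+2$, and $\reg_E(E/(f))\ge n$.
\end{proof}

\section{Positive Characteristic}\label{charp}

Lemma~\ref{lef} can fail in small characteristic, but Theorem~\ref{extmain} does
not. The lower bound below is known: see \cite[Lemma 2.3]{Nguyen}, where it is
credited to McCullough. For the upper bound we adjoin variables inductively, as
is often done for Lefschetz properties (cf.\ \cite{PT}), and keep track of
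regularity.

\begin{thm}
Over any field, $\reg_E(E/(f))=n$.
\end{thm}

\begin{proof}
The monomial $w=e_1e_3\cdots e_{2n-1}$ annihilates $f$. Let $w'$ be a monomial
properly dividing $w$, and choose $s$ such that $e_{2s-1}$ does not divide $w'$.
The coefficient of $e_{2s-1}e_{2s}w'$ in $fa$ equals that of $w'$ in $a$. So no
such $w'$ occurs in an element of $\ann_E(f)$, and therefore $w$ occurs in no
element of $E_{>0}\ann_E(f)$. Thus $w$ is a minimal generator of $\ann_E(f)$,
which gives $\reg_E(E/(f))\ge n$.

Let $E'$ be the subalgebra generated by $e_1,\ldots,e_{2n-2}$. Every finitely
generated graded $E$-module $P$ satisfies
\begin{equation}\label{restrict}
\reg_E(P)\le\reg_{E'}(P).
\end{equation}
Indeed, the Cartan complex computes $\tor^E(P,K)$ as the homology of
$\bigoplus_{\alpha\in\mathbb N^{2n}}Py^\alpha$. Here $y^\alpha$ has homological
and internal degree $\sum_j\alpha_j$, and the differential is
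$py^\alpha\mapsto\sum_{\alpha_j>0}(e_jp)\,y^\alpha/y_j$. Filter this complex by
$\alpha_{2n-1}+\alpha_{2n}$. Each successive quotient is a direct sum of copies
of the corresponding complex over $E'$, shifted equally in homological and
internal degree. This proves \eqref{restrict}.

We now show, by induction on $n\ge0$, that $\reg_E(E/(f^k))\le n+k-1$ for all
$k\ge1$. This is clear if $f^k=0$, and in particular if $n=0$. Otherwise $k$ is
invertible in $K$, because $f^k$ is $k!$ times a sum of monomials. Put
$u=e_{2n-1}e_{2n}$ and $g=f-u$, so that $f^k=g^{k-1}(g+ku)$. For either sign,
the elements $1,e_{2n-1},e_{2n},g\pm ku$ form a homogeneous $E'$-basis of $E$.
Multiplication by $f^k$ acts by
\[
g-ku\mapsto g^{k+1},\quad e_{2n-1}\mapsto g^ke_{2n-1},\quad
e_{2n}\mapsto g^ke_{2n},\quad 1\mapsto g^{k-1}(g+ku).
\]
Hence there is an isomorphism of graded $E'$-modules
\[
E/(f^k)\cong E'/(g^{k+1})\ \oplus\ \bigl(E'/(g^k)\bigr)(-1)^{\oplus2}
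\ \oplus\ \bigl(E'/(g^{k-1})\bigr)(-2),
\]
whose last summand is zero if $k=1$. By induction, each nonzero summand has
regularity at most $n+k-1$ over $E'$, and \eqref{restrict} completes the step.
The case $k=1$ is the required upper bound.
\end{proof}

\section{An Example}

The smallest counterexample in Theorem~\ref{main} has $n=2$. Write
$v_1,\ldots,v_4$ for the basis $x_1,\ldots,x_4$ of $M_0$, and write the action as
ordinary multiplication. The five linear relations of $M$ are
\[
x_iv_j=x_jv_i\quad(i\in\{1,2\},\ j\in\{3,4\}),\qquad
x_1v_2-x_2v_1=x_3v_4-x_4v_3,
\]
where both sides of the last one equal $z$. The Betti table of $M$ is
\[
\begin{array}{r|ccccc}
 &0&1&2&3&4\\ \hline
0:&4&5&-&-&-\\
1:&-&-&5&4&1
\end{array}
\]
so $\syz_2(M)$ has five generators, while Conjecture~\ref{her} requires at least
six. For $n=4$ the two rows are $8,27,48,42$ and $42,48,27,8,1$, in agreement
with the Macaulay2 computation in \cite[Section 5]{McC}.

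\end{document}
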